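# Compressible gas mixtures with vanishing species: strong solutions in the full subcritical range, and global existence for rough compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piasecki, Shibata and Zatorska proved local well-posedness for isothermal compressible mixtures with cross-diffusion, assuming that every partial density is bounded away from zero and that $2/p+3/q<1$. We allow the partial densities to vanish, and we cover all exponents with $q>d$ and $2/p+d/q<2$, in uniform $C^2$ domains of $\mathbb R^d$. In bounded domains we prove global existence and exponential convergence for any number of species. The total density and velocity must start near equilibrium, but the composition perturbation need only be small in $L_\infty$. For nearly identical species the initial composition is unrestricted.

## 1. The problem and the results

Let $d,n\ge2$ and let $\Omega\subset\mathbb R^d$ be a domain. The partial densities $r=(r_1,\dots,r_n)$ and the velocity $u$ satisfy
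$$
\begin{gathered}
\partial_tr_k+\operatorname{div}(r_ku+F_k)=0,\qquad \rho D_tu-Lu+\nabla P=0\quad\text{in }\Omega,\\
u=0,\qquad F_k\cdot\mathbf n=0\quad\text{on }\partial\Omega .
\end{gathered}\tag{1}
$$
Here $D_t=\partial_t+u\cdot\nabla$ and $L=\mu\Delta+(\mu+\nu)\nabla\operatorname{div}$, with $\mu>0$ and $\mu+\nu>0$. With molar masses $m_k>0$,
$$
\rho=\sum_kr_k,\qquad P=\sum_k\frac{r_k}{m_k},\qquad F_k=-\frac1P\sum_lC_{kl}(r)\frac{\nabla r_l}{m_l}.
$$
Let $\mathcal Q=[0,\infty)^n\setminus\{0\}$. We impose the structural conditions of [1], with $C^2$ coefficients, on all of $\mathcal Q$.

**(H)** For $k\ne l$, $C_{kl}=r_kD_{kl}$, where $D_{kl}=D_{lk}$ is $C^2$ near $\mathcal Q$. Also $C_{ll}=-\sum_{k\ne l}C_{kl}$. On $\mathcal Q$, the matrix $C$ has rank $n-1$ and the symmetric matrix $C\operatorname{diag}(r)$ is positive semidefinite.

The model matrix $C_{kl}=\delta_{kl}-r_k/\rho$ of [1] satisfies (H). So does the inverted Maxwell–Stefan law with smooth, positive, symmetric friction coefficients; see [7, Ch. 7].

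### 1.1 Previous results

For strong solutions of (1), the best results known to me are the following. All assume strictly positive partial densities.

- Piasecki, Shibata and Zatorska [1] prove local well-posedness in uniform $C^3$ domains of $\mathbb R^3$ for $2/p+3/q<1$. In unbounded domains, their coercivity lemma covers only the model matrix.
- Bothe and Druet [4] treat bounded $C^2$ domains, $p=q>3$, and general free energies. Near equilibrium they reach any prescribed finite time. Druet [5] treats the non-isothermal system.
- Solutions for all time are known for data close to a constant in a norm that controls derivatives of the composition. This is proved in the whole space [7, Ch. 9], and for two species in bounded domains [2].

Vanishing species are allowed in the isobaric Maxwell–Stefan system [8], for which Bothe [9] has recently obtained large-data global results. He also obtains global solutions for a ternary model with Darcy's law [10]. These systems are purely parabolic. In (1) the total density is hyperbolic, and its gradient enters the diffusion fluxes. Global weak solutions, for other pressure laws, are constructed in [6].

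### 1.2 Coordinates and spaces

Let $\mathbb S=\{z\in[0,1]^n:\sum z_k=1\}$ and $E=\{\xi\in\mathbb R^n:\sum\xi_k=0\}$. Define the *composition* $z\in\mathbb S$ of a state $r\in\mathcal Q$ by
$$
z_k=r_ke^{-m_k\gamma},\qquad\text{where $\gamma\in\mathbb R$ is the unique solution of }\sum_kr_ke^{-m_k\gamma}=1.\tag{2}
$$
This is a variant of the normalisation to a reference pressure that Druet [6] introduced for weak solutions. For equal masses, $z=r/\rho$.

Throughout, we assume
$$
d<q<\infty,\qquad 1<p<\infty,\qquad \frac2p+\frac dq<2.\tag{3}
$$
Put $\theta=d/q$, $s=2-2/p$ and $p_0=2/(2-\theta)\in(1,2)$. The last condition in (3) says that $s>\theta$, or equivalently $p>p_0$. Thus (3) is exactly the range in which $W^1_q$ and $B^s_{q,p}$ embed in $L_\infty$. Set
$$
X_0=L_q(\Omega;\mathbb R^d\times E),\qquad X_1=\{(u,\zeta)\in X_0\cap W^2_q:\ u=0,\ \partial_{\mathbf n}\zeta=0\text{ on }\partial\Omega\},
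$$
$$
\mathcal X_p=(X_0,X_1)_{1-1/p,p},\qquad \mathbb E_p(T)=L_p(0,T;X_1)\cap W^1_p(0,T;X_0).
$$
We include $\|w(0)\|_{\mathcal X_p}$ in the norm of $\mathbb E_p(T)$. For $s\neq1+1/q$, the space $\mathcal X_p$ consists of the $B^s_{q,p}$ functions with $u|_{\partial\Omega}=0$ and, if $s>1+1/q$, with $\partial_{\mathbf n}\zeta|_{\partial\Omega}=0$.

Call $(r^0,u^0)$ *admissible with bound $R$* if $r^0$ takes values in $\mathcal Q$ and, for some constant $z_*\in\mathbb S$,
$$
R^{-1}\le\rho^0\le R,\qquad \|\nabla\rho^0\|_q+\|(u^0,z^0-z_*)\|_{\mathcal X_p}\le R .
$$
A *strong solution* on $[0,T]$ is a solution of (1), with $r$ valued in $\mathcal Q$, such that
$$
\rho^{\pm1}\in L_\infty,\quad\nabla\rho\in L_\infty(L_q),\quad\partial_t\rho\in L_p(L_q),\quad w:=(u,z-z_*)\in\mathbb E_p(T).
$$
Constants may depend on $\Omega,p,q,R$ and the constitutive coefficients.

### 1.3 New results

**Theorem 1.** Assume (H) and (3), and let $\Omega$ be a uniform $C^2$ domain, bounded or not. For each $R$ there are $T,c>0$ such that all admissible data with bound $R$ have a unique strong solution on $[0,T]$, and
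$$\|w\|_{\mathbb E_p(T)}+\|\nabla\rho\|_{L_\infty(L_q)}+\|\rho^{\pm1}\|_\infty\le c.$$
The solution $(r,u)(t)$ depends Lipschitz continuously on such data in $L_2(\Omega,e^{-2|x|}dx)$. If $r_k^0\equiv0$, then $r_k\equiv0$. Otherwise $r_k>0$ on $(0,T]\times\overline\Omega$.

The variables of [1] are $h_k=m_{k+1}^{-1}\log z_{k+1}-m_1^{-1}\log z_1$. They are smooth coordinates on the interior of $\mathbb S$, so the data of [1] are admissible. If $\Omega$ is bounded and $p_0<p<2$, then every nonnegative $r^0\in W^1_q$ with $\inf\rho^0>0$ is admissible, together with any $u^0\in W^1_q$ vanishing on $\partial\Omega$. No compatibility condition on $r^0$ is then needed.

For bounded $\Omega$, write $\langle\cdot\rangle$ for the spatial mean. Let $\bar r=\langle r^0\rangle$, let $\bar\rho$ and $\bar z$ be its total density and composition, and take $z_*=\bar z$.

**Theorem 2.** Assume (H) and (3), let $\Omega$ be a bounded $C^3$ domain, and fix $R>1$. Consider admissible data, with any bound, such that $R^{-1}\le\bar\rho\le R$. Put
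$$\varepsilon_f=\|\rho^0-\bar\rho\|_{W^1_q}+\|(u^0,0)\|_{\mathcal X_p}.$$

**(a)** There are $\varepsilon,\omega,c>0$, independent of the data, with the following property. If $\varepsilon_0:=\varepsilon_f+\|z^0-\bar z\|_\infty\le\varepsilon$, then the solution is global and
$$
\|\rho(t)-\bar\rho\|_{W^1_q}+\|w(t)\|_\infty+\min(t,1)\|w(t)\|_{\mathcal X_p}\le c\,\varepsilon_0e^{-\omega t}.\tag{4}
$$

**(b)** Fix $m>0$ and a positive function $\kappa\in C^2(0,\infty)$, and put $C^\circ_{kl}=\kappa(\rho)(\delta_{kl}-r_k/\rho)$. There are $\varepsilon,\omega,c>0$, independent of the data and of $m_k$ and $C$, with the following property. If
$$
\varepsilon_f+\max_k|m_k-m|+\|C-C^\circ\|_{C^1(\mathcal Q\cap\{1/(2R)\le\rho\le2R\})}\le\varepsilon ,
$$
then the solution is global **for every initial composition**, and (4) holds with right-hand side $ce^{-\omega t}$.

In particular, the constants are uniform as $\bar z$ approaches or reaches the boundary of $\mathbb S$. They involve no derivative of $z^0$, which lets us treat sharp initial interfaces.

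**Corollary 3.** In Theorem 2(b), and in Theorem 2(a) with $\varepsilon_0<\varepsilon$, let $z^0:\Omega\to\mathbb S$ be merely measurable. Then (1) has a solution that is strong on every $[\tau,T]\subset(0,\infty)$ and obeys the same decay estimate. As $t\downarrow0$, $(\rho,u)\to(\rho^0,u^0)$ uniformly and $r\to r^0$ weak-$*$ in $L_\infty$.

Uniqueness is not claimed in Corollary 3.

## 2. A normal form on the closed simplex

Put $M=\operatorname{diag}(m_k)$ and $G=P^{-1}CM^{-1}$, so that $F=-G\nabla r$. The formulas in (H) define $C$ on a neighbourhood of $\mathcal Q$. There $Cr=0$, and the range of $C$ lies in $E$.

**Lemma 4.** For $r\in\mathcal Q$, the spectrum of $G|_E$ lies in $(0,\infty)$, and $\alpha_k:=G_{kk}+r_k>0$ for all $k$.

*Proof.* If all $r_k>0$, then $G=P^{-1}(C\operatorname{diag}r)(M\operatorname{diag}r)^{-1}$. This is the product of a positive semidefinite and a positive definite symmetric matrix, so its spectrum lies in $[0,\infty)$. By continuity the same holds on $\mathcal Q$. The kernel of $G$ is spanned by $Mr\notin E$, so $G|_E$ is invertible.

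If $r_k>0$, then $G_{kk}\ge0$ by semidefiniteness. If $r_k=0$, then $(G\xi)_k=G_{kk}\xi_k$ for all $\xi$. The functional $\xi\mapsto\xi_k$ is nonzero on $E$, so $G_{kk}$ is an eigenvalue of $G|_E$ and is positive. ∎

The inverse of $r\mapsto(\rho,z)$ is
$$\Theta_k(\rho,z)=z_ke^{m_k\gamma},\qquad\text{where }\sum_kz_ke^{m_k\gamma}=\rho.$$
By the implicit function theorem, both maps extend smoothly, with the same formulas, to neighbourhoods of $\mathcal Q$ and of $(0,\infty)\times\mathbb S$. (The variable $z$ stays in the plane $\sum z_k=1$.) With $\Sigma=\sum m_kr_k$ and $K=D_z\Theta:E\to E$, we have
$$
\Theta_\rho=\frac{Mr}{\Sigma},\qquad (K\xi)_k=e^{m_k\gamma}\xi_k-\frac{m_kr_k}{\Sigma}\sum_le^{m_l\gamma}\xi_l .
$$
If $K\xi=0$, then $\xi$ is a multiple of $Mz\notin E$, so $\xi=0$. Thus $K$ is invertible.

The key identity is $G\Theta_\rho=0$. It gives $F=-B\nabla z$, where $B=GK$ is invertible on $E$. The species equations become
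$$\Theta_\rho D_t\rho+KD_tz+\Theta\operatorname{div}u=\operatorname{div}(B\nabla z).$$
Put $A=K^{-1}GK$ and $b=K^{-1}(\rho\Theta_\rho-\Theta)$. Then (1) is equivalent to
$$
\begin{aligned}
D_t\rho&=-\rho\operatorname{div}u,\\
D_tu&=\rho^{-1}(Lu-P_\rho\nabla\rho-P_z\nabla z),\\
D_tz&=A\Delta z+b\operatorname{div}u+K^{-1}\sum_j\big(B_\rho\,\partial_j\rho+B_z[\partial_jz]\big)\partial_jz,
\end{aligned}\tag{5}
$$
with $u=0$ and $\partial_{\mathbf n}z=0$ on $\partial\Omega$. All coefficients are $C^1$ functions of $(\rho,z)$ on a neighbourhood $\mathcal U$ of $(0,\infty)\times\mathbb S$. We choose $\mathcal U$ so that $B$ is invertible and $\alpha_k>0$ there. On $(0,\infty)\times\mathbb S$, we have $P_\rho=\rho/\Sigma>0$, and $A$ has positive spectrum.

We abbreviate the last two equations of (5) as
$$\partial_tw-\mathcal L(\rho,z)w=f(\rho,w),\qquad \mathcal L(\rho,z)(v,\zeta)=(\rho^{-1}Lv,\ A(\rho,z)\Delta\zeta).$$

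**Remark.** The symmetrisation used in [1, 4] cannot extend to the boundary of $\mathbb S$. Take the model matrix, $M^{-1}=\operatorname{diag}(1,2,3)$ and $r=(1,0,1)$. For $\xi=(1,0,-1)$ and $\xi'=(1,-2,1)$, one finds $PG\xi=2\xi$ and $PG\xi'=2\xi'-\xi$. So $A$ has a Jordan block, and is not a product of two positive definite symmetric matrices.

In energy estimates we instead use the positive definite matrix
$$
S(\rho,z)=2\int_0^\infty e^{-tA^\top}e^{-tA}\,dt,\qquad\text{which satisfies}\quad \xi\cdot SA\xi=|\xi|^2\quad(\xi\in E).\tag{6}
$$
It is a $C^1$ function of $(\rho,z)$.

## 3. Tools

### 3.1 Inequalities

The trace theorem [15, Ch. 3] gives $\sup_t\|w(t)\|_{\mathcal X_p}\le c\|w\|_{\mathbb E_p(T)}$, with $c$ independent of $T$. Since $s>\theta$, the space $\mathcal X_p\subset B^s_{q,p}$ embeds in a Hölder space. We use the standard inequalities
$$
\|\phi\|_\infty\le c\|\phi\|_q^{1-\theta/s}\|\phi\|_{B^s_{q,p}}^{\theta/s},\tag{7}
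$$
$$
\|\nabla\phi\|_{2q}^2\le c\|\phi\|_\infty\|\phi\|_{W^2_q},\tag{8}
$$
$$
\|\phi\|_{2q/(q-2)}\le c\|\phi\|_2^{1-\theta}\|\phi\|_{H^1}^\theta.\tag{9}
$$
By (7), bounded sets of $\mathbb E_p(T)$, $T\le1$, are uniformly Hölder continuous in $(t,x)$.

Fix $s_0\in(\theta,\min(s,1))$. For $q\le\tilde q\le\infty$ we have $B^{1+\theta-d/\tilde q}_{q,1}\subset W^1_{\tilde q}$. Interpolating between $B^{s_0}_{q,\infty}$ and $W^2_q$ gives
$$
\|\nabla\phi\|_{\tilde q}\le c\|\phi\|_{B^s_{q,p}}^{1-a(\tilde q)}\|\phi\|_{W^2_q}^{a(\tilde q)},\qquad a(\tilde q)=\frac{1+\theta-d/\tilde q-s_0}{2-s_0}.\tag{10}
$$
Because $s_0>\theta$,
$$a(q)<\frac{1-\theta}{2-\theta},\qquad a(2q)<\frac12,\qquad a(\infty)<\frac1{2-\theta}.$$
Since $p>p_0$, every $w\in\mathbb E_p(T)$ therefore satisfies
$$
\nabla w\in L_{\beta}(L_\infty)\cap L_{\beta'}(L_q),\qquad \beta=\frac p{a(\infty)}>2,\qquad \beta'=\frac p{a(q)},\qquad \frac2{\beta'}+\frac dq<1.\tag{11}
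$$

### 3.2 Transport

Let $u\in L_1(0,T;W^2_q)$ vanish on $\partial\Omega$, and put $V(t)=\int_0^t\|u\|_{W^2_q}$. The flow $\Phi(t,\cdot)$ of $u$ is a $C^1$ diffeomorphism of $\overline\Omega$. Differentiating the flow equation twice and applying Gronwall's lemma gives $\|\Phi-\mathrm{id}\|_{W^2_q}\le cVe^{cV}$. The solution of the continuity equation is
$$
\rho(t,\Phi(t,y))=\rho^0(y)\exp\Big(-\int_0^t(\operatorname{div}u)(t',\Phi(t',y))\,dt'\Big).\tag{12}
$$
Hence $\nabla\rho\in C([0,T];L_q)$. For $V\le1$, differentiation of (12) and Morrey's inequality give
$$
\|\nabla\rho(t)\|_q\le c(\|\nabla\rho^0\|_q+V),\qquad \|\rho(t)-\rho^0\|_\infty\le cV^{1-\theta}.\tag{13}
$$
If $u\in L_p(W^2_q)$, then (12) also gives $\rho\circ\Phi-\rho^0\in W^1_p(W^1_q)$. This is the density regularity obtained in [1] in Lagrangian coordinates.

### 3.3 Cut-offs that preserve the Neumann condition

For each small $\ell>0$ there is a partition of unity $(\chi_j)$ on $\overline\Omega$ such that
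$$
\operatorname{diam}\operatorname{supp}\chi_j\le c\ell,\qquad |\nabla^i\chi_j|\le c\ell^{-i}\ \ (i\le2),\qquad\partial_{\mathbf n}\chi_j=0,\tag{14}
$$
and each support meets a bounded number of others. The bounds are independent of $\ell$.

To construct it, let $\delta$ be the signed distance to $\partial\Omega$, positive inside. Its gradient is Lipschitz in a uniform collar. For a mollifier $\varphi$, put
$$\tilde{\mathbf n}(x)=\int\nabla\delta(x-\delta(x)y)\varphi(y)\,dy.$$
Then $|\nabla\tilde{\mathbf n}|\le c$ and $|\nabla^2\tilde{\mathbf n}|\le c/\delta$. Choose $h\in C_c^\infty([0,1))$ with $h(t)=t$ near $0$, and set $\Pi(x)=x-\ell h(\delta/\ell)\tilde{\mathbf n}$. We have
$$|\Pi-\mathrm{id}|\le c\ell,\qquad|\nabla\Pi|\le c,\qquad|\nabla^2\Pi|\le c/\ell,\qquad\partial_{\mathbf n}\Pi=0.$$
Composing a smooth lattice partition of unity of mesh $\ell$ with $\Pi$ gives (14). A mollified normal of this kind is also used in [10].

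### 3.4 Linear theory

We use the following published facts.

**(F1)** In a uniform $C^2$ domain, the Dirichlet Lamé operator [12] and the scalar Neumann Laplacian [3] have maximal $L_p$–$L_q$ regularity on bounded time intervals, with their natural domains in $W^2_q$.

**(F2)** Maximal $L_p$ regularity is independent of $p\in(1,\infty)$, with control of constants. It implies generation of an analytic semigroup, and it is preserved by perturbations of relative bound zero. It holds on $(0,\infty)$ if, in addition, the resolvent set contains $\{\operatorname{Re}\lambda\ge0\}$. See [14] and [15, Ch. 3].

**(F3)** Let $\Omega$ be a bounded $C^3$ domain and $a_1,a_2>0$. The operator $(\sigma,v)\mapsto(-a_1\operatorname{div}v,\ a_1^{-1}(Lv-a_2\nabla\sigma))$, with Dirichlet condition on $v$, generates an exponentially stable analytic semigroup on $\{\sigma\in W^1_q:\langle\sigma\rangle=0\}\times L_q$. See [12, 13].

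**Lemma 5.** For admissible data with bound $R$, put $\mathcal L_0=\mathcal L(\rho^0,z^0)$. For $T\le1$, the problem $\partial_tw-\mathcal L_0w=g$, $w(0)=w_0$, has a unique solution, and
$$\|w\|_{\mathbb E_p(T)}\le c_0(R)\big(\|w_0\|_{\mathcal X_p}+\|g\|_{L_p(L_q)}\big).$$

*Proof.* By (F2) and the trace theorem, it suffices to treat time exponent $q$ and $w_0=0$.

Suppose first that the coefficients are constant. The matrix $A$ is triangular in some orthonormal basis of $E$, with bounded entries and with diagonal entries in a compact subset of $(0,\infty)$. Solving the scalar equations successively by (F1) gives the estimate, uniformly on $[R^{-1},R]\times\mathbb S$.

In general the coefficients are uniformly Hölder continuous. By (14), $\chi_jw$ satisfies the boundary conditions. Apply the constant-coefficient estimate to it, freezing the coefficients at a point of its support. For small fixed $\ell$, the error in the second-order terms is absorbed. Summing $q$-th powers gives, for $t\le T$,
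$$\|w\|_{\mathbb E_q(t)}\le c\|g\|_{L_q(L_q)}+c\|w\|_{L_q(0,t;W^1_q)}.$$
By interpolation, $W^1_q$ can be replaced by $L_q$. Since $\|w(t)\|_q\le\|w\|_{\mathbb E_q(t)}$, Gronwall's lemma removes the last term.

This estimate holds uniformly along the segment joining $(L,\Delta)$ to $\mathcal L_0$, because $(1-\tau)I+\tau A$ has positive spectrum for $0\le\tau\le1$. The method of continuity gives existence. ∎

## 4. Proof of Theorem 1

### Existence

Let $\mathcal B$ be the set of $w\in\mathbb E_p(T)$ with $w(0)=(u^0,z^0-z_*)$ and $\|w\|_{\mathbb E_p(T)}\le c_0(R+1)$. It is nonempty and convex. By Arzelà–Ascoli and weak compactness, it is compact for locally uniform convergence on $[0,T]\times\overline\Omega$.

For $w\in\mathcal B$, define $\rho$ by (12). We have $V(T)\le cT^{1-1/p}$. By (13) and §3.1, $\|\nabla\rho\|_q\le c$ and $\|(\rho,z)-(\rho^0,z^0)\|_\infty\to0$ as $T\to0$, uniformly over $\mathcal B$ and over the data. So for small $T$, the pair $(\rho,z)$ stays in a fixed compact subset of $\mathcal U$.

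Let $\mathcal Tw$ be the solution given by Lemma 5 with initial value $w(0)$ and right-hand side
$$g(w)=(\mathcal L(\rho,z)-\mathcal L_0)w+f(\rho,w).$$
From (5),
$$|f|\le c\big(|\nabla w|+|\nabla\rho|+|\nabla\rho||\nabla w|+|\nabla w|^2\big).$$
By (10), $\|f\|_q\le c(1+\|w\|_{W^2_q})^a$, where $a=\max(a(q),2a(2q),a(\infty))<1$. Therefore
$$\|g(w)\|_{L_p(L_q)}\le c\|(\rho,z)-(\rho^0,z^0)\|_\infty+cT^{(1-a)/p}\le1$$
for small $T=T(R)$. Thus $\mathcal T$ maps $\mathcal B$ into itself.

To prove continuity, let $w_j\to w$ in $\mathcal B$. Then $w_j\rightharpoonup w$ in $\mathbb E_p(T)$. By local interpolation and (11), $\nabla w_j\to\nabla w$ in $L_2(0,T;L_\infty(\Omega'))$ for every bounded $\Omega'\subset\Omega$. So the flows converge locally uniformly, and by (12) so do the densities. Also $\nabla\rho_j\to\nabla\rho$ weak-$*$ in $L_\infty(L_q)$.

The expression $g$ is affine in $(\nabla^2w,\nabla\rho)$, and all its other factors converge strongly. Hence $g(w_j)\rightharpoonup g(w)$ in $L_p(L_q)$. It follows that $\mathcal Tw_j\to\mathcal Tw$ weakly, and therefore in $\mathcal B$. The Schauder–Tychonoff theorem gives a solution of (5) with values in $\mathcal U$.

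### Nonnegativity and positivity

The function $r=\Theta(\rho,z)$ solves (1) with the extended coefficients. We view each species balance as a scalar equation, as in [8] and, in this form, [10]. By (H),
$$
\partial_tr_k=\operatorname{div}(\alpha_k\nabla r_k-r_kV_k),\qquad V_k=u+\nabla r_k-\sum_{l\ne k}\frac{D_{kl}}{Pm_l}\nabla r_l,\tag{15}
$$
with zero normal flux. Here $c^{-1}\le\alpha_k\le c$ and $|V_k|\le c(1+|\nabla\rho|+|\nabla z|)$.

Let $\psi=\exp(-\sqrt{1+|x|^2})$ and $y=\psi\min(r_k,0)$. Testing (15) with $\psi y$ gives
$$
\frac d{dt}\|y\|_2^2+c^{-1}\|y\|_{H^1}^2\le c\int(1+|\nabla z|^2+|\nabla\rho|^2)\,y^2 .
$$
By (9), $\int|\nabla\rho|^2y^2\le c\|y\|_2^{2-2\theta}\|y\|_{H^1}^{2\theta}$. By (11), $\|\nabla z\|_\infty^2$ is integrable in time. Young's inequality and Gronwall's lemma give $y=0$. Thus $r$ takes values in $\mathcal Q$, and we have a strong solution. If $r_k^0\equiv0$, the same argument with $y=\psi r_k$ gives $r_k\equiv0$.

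The Harnack inequality of Aronson and Serrin [16] applies to nonnegative weak solutions of uniformly parabolic equations of the form (15), provided the drift is locally in $L_{\beta'}(L_q)$ with $2/\beta'+d/q<1$. This holds by (11). So if $r_k(t_0,x_0)=0$ with $t_0>0$ and $x_0\in\Omega$, a chain of cylinders gives $r_k=0$ on $(0,t_0)\times\Omega$. By continuity, $r_k^0\equiv0$.

If instead $x_0\in\partial\Omega$, flatten the boundary and reflect $r_k$ evenly. Because the normal flux vanishes, the extension solves an equation of the same class, with a bounded measurable diffusion matrix. Harnack's inequality then produces an interior zero at a positive time, and the previous case applies.

### Uniqueness and stability

Take two strong solutions, and put
$$\sigma=\rho_1-\rho_2,\qquad W=(u_1-u_2,\ z_1-z_2),$$
$$g=\sum_i|\nabla\rho_i|,\qquad h=1+\sum_i|\nabla w_i|,\qquad\Gamma=gh+\sum_i|\nabla^2w_i|.$$
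Then $g\in L_\infty(L_q)$, $h\in L_2(L_\infty)$ and $\Gamma\in L_p(L_q)$. Subtracting the equations gives
$$|\partial_t\sigma+u_1\cdot\nabla\sigma|\le c(h|\sigma|+g|W|+|\nabla W|),$$
$$\partial_tW-\mathcal L(\rho_1,z_1)W=\sum_jJ_j\partial_j\sigma+\mathcal R .$$
Here $J_j=(-\rho^{-1}P_\rho e_j,\ K^{-1}B_\rho\partial_jz)$ is evaluated on the first solution, and
$$|J_j|\le ch,\qquad|\nabla J_j|\le c(\Gamma+h^2),\qquad|\mathcal R|\le c(\Gamma+h^2)(|\sigma|+|W|)+c(g+h)|\nabla W|.$$

Let $\mathbf S=\operatorname{diag}(\rho_1I,S(\rho_1,z_1))$. By (5), $|\nabla\mathbf S|\le c(g+h)$ and $|\partial_t\mathbf S|\le c(\Gamma+h^2)$. Test the two equations with $\psi^2\sigma$ and $\psi^2\mathbf SW$.

In the term containing $J_j\partial_j\sigma$, integrate by parts. There is no boundary term: the velocity part of $W$ vanishes on $\partial\Omega$, and so does the composition part of $\sum_jJ_j\mathbf n_j$. Using (6), we find that $\mathcal E=\int\psi^2(\sigma^2+W\cdot\mathbf SW)$ satisfies
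$$
\mathcal E'+c^{-1}\|\psi W\|_{H^1}^2\le c\|h\|_\infty^2\,\mathcal E+c\int\psi^2\big(g^2|W|^2+\Gamma|W|(|\sigma|+|W|)\big).
$$
By (9), the last integral is at most
$$c\|g\|_q^2\,\mathcal E^{1-\theta}\|\psi W\|_{H^1}^{2\theta}+c\|\Gamma\|_q\,\mathcal E^{1-\theta/2}\|\psi W\|_{H^1}^\theta .$$
Young's inequality now gives
$$\mathcal E'\le c\big(\|h\|_\infty^2+\|g\|_q^{2/(1-\theta)}+\|\Gamma\|_q^{p_0}\big)\mathcal E.$$
The coefficient is integrable because $p>p_0$. Hence $\mathcal E(t)\le c\,\mathcal E(0)$. Since $\Theta$ is bi-Lipschitz on compact sets, this completes the proof of Theorem 1. ∎

Theorem 1 also gives a continuation principle. A solution extends past any finite time near which $\|\rho^{\pm1}\|_\infty$, $\|\nabla\rho\|_q$ and $\|w\|_{\mathcal X_p}$ stay bounded.

## 5. Stability of constant states

From now on, $\Omega$ is a bounded $C^3$ domain. The mean $\langle r\rangle=\bar r$ is conserved. A bar on a coefficient denotes its value at $(\bar\rho,\bar z)$.

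For $U=(\sigma,v,\zeta)$, define
$$
\mathcal AU=\big(-\bar\rho\operatorname{div}v,\ \ \bar\rho^{-1}(Lv-\bar P_\rho\nabla\sigma-\bar P_z\nabla\zeta),\ \ \bar A\Delta\zeta+\bar b\operatorname{div}v\big)
$$
and $\mathcal PU=(\langle\sigma\rangle,0,\langle\zeta\rangle)$. Let $Y_i=W^1_q\times X_i$ for $i=0,1$. Then $\mathcal A:Y_1\to Y_0$ and $\mathcal{AP}=\mathcal{PA}=0$.

Let $\mathbb F_p(T)=L_p(0,T;Y_1)\cap W^1_p(0,T;Y_0)$, with $\|U(0)\|_{W^1_q\times\mathcal X_p}$ included in the norm. This norm controls $\sup_t\|U(t)\|_{W^1_q\times\mathcal X_p}$, uniformly in $T$.

**Lemma 6.** There are $\omega,c>0$ such that, for all $(\bar\rho,\bar z)\in[R^{-1},R]\times\mathbb S$, all $T>0$ and all $U\in\mathbb F_p(T)$,
$$\|e^{\omega t}U\|_{\mathbb F_p(T)}\le c\|U(0)\|_{W^1_q\times\mathcal X_p}+c\|e^{\omega t}(\partial_t-\mathcal A+\mathcal P)U\|_{L_p(0,T;Y_0)}.$$

*Proof.* The triangular operator $U\mapsto(-\bar\rho\operatorname{div}v,\bar{\mathcal L}(v,\zeta))$ has maximal regularity by Lemma 5. The operator $\mathcal A-\mathcal P$ differs from it by a perturbation of relative bound zero, so it has maximal regularity on bounded intervals.

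Let $\operatorname{Re}\lambda\ge0$. If we delete the coupling terms $\bar P_z\nabla\zeta$ and $\bar b\operatorname{div}v$, then $\lambda-\mathcal A+\mathcal P$ becomes invertible. Indeed, on the range of $\mathcal P$ it equals $\lambda+1$. On the kernel of $\mathcal P$, use (F3) and triangularise $\bar A$. The deleted terms are compact from $Y_1$ to $Y_0$. So $\lambda-\mathcal A+\mathcal P$ is invertible as soon as it is injective.

Suppose $(\lambda-\mathcal A+\mathcal P)U=0$. Applying $\mathcal P$ gives $\mathcal PU=0$. The function $\xi=\bar\Theta_\rho\sigma+\bar K\zeta$ has mean zero and satisfies
$$
\lambda\xi+\bar r\operatorname{div}v=\operatorname{div}(\bar G\nabla\xi),\qquad \lambda\bar\rho v-Lv+\nabla\sum_k\frac{\xi_k}{m_k}=0 .
$$
Here $\bar G\nabla\xi=\bar B\nabla\zeta$ has zero normal trace.

If $\bar r_k=0$, the $k$-th equation is $\lambda\xi_k=\bar G_{kk}\Delta\xi_k$, with $\bar G_{kk}>0$ and the Neumann condition. Hence $\xi_k=0$. We may therefore write $\xi_k=m_k\bar r_k\phi_k$ for all $k$, with $\phi_k=0$ for absent species.

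Take the $L_2$ products of the two equations with $\phi$ and $v$, and add real parts. The coupling terms cancel, leaving
$$
\operatorname{Re}\lambda\Big(\bar\rho\|v\|_2^2+\sum_km_k\bar r_k\|\phi_k\|_2^2\Big)+\mu\|\nabla v\|_2^2+(\mu+\nu)\|\operatorname{div}v\|_2^2+\frac{(\bar C\operatorname{diag}(\bar r)\nabla\phi,\nabla\phi)_{L_2}}{\bar P}=0 .
$$
Every term is nonnegative. So $v=0$ and $\bar B\nabla\zeta=\bar P^{-1}\bar C\operatorname{diag}(\bar r)\nabla\phi=0$. Thus $\zeta=0$, and the momentum equation gives $\sigma=0$.

By (F2), the estimate holds with $\omega=0$ at each state. It persists under perturbations that are small as operators $Y_1\to Y_0$. Compactness of $[R^{-1},R]\times\mathbb S$ gives a uniform constant, and the perturbation $\omega I$ gives the weight. ∎

Lagrangian coordinates were used to prove decay in [2, 12]. Here we transform only the fluid variables, setting
$$\sigma=\rho\circ\Phi-\bar\rho,\qquad v=u\circ\Phi.$$
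The composition stays in Eulerian coordinates, so its boundary condition stays homogeneous. By §3.2, $(\sigma,v,0)\in\mathbb F_p(T)$, and
$$
\partial_t\sigma=-(\bar\rho+\sigma)(\operatorname{div}u)\circ\Phi,\qquad\partial_tv=\big[\rho^{-1}(Lu-P_\rho\nabla\rho-P_z\nabla z)\big]\circ\Phi.\tag{16}
$$

Suppose $\|e^{\omega t}(\sigma,v,0)\|_{\mathbb F_p(T)}\le N$ with $N$ small. Then $\Phi-\mathrm{id}=\int_0^tv$ has $W^2_q$ norm at most $cN$, with $c$ independent of $T$. So composition with $\Phi^{\pm1}$ is uniformly bounded on $W^j_q$ for $j\le2$ and, by interpolation, on the velocity component of $\mathcal X_p$. Moreover,
$$
\begin{aligned}
\|(Lu)\circ\Phi-Lv\|_q+\|(\operatorname{div}u)\circ\Phi-\operatorname{div}v\|_{W^1_q}&\le cN\|v\|_{W^2_q},\\
\|(\nabla\rho)\circ\Phi-\nabla\sigma\|_q+|\langle\sigma\rangle|&\le cN\|\sigma\|_{W^1_q},\\
\|\phi\circ\Phi-\phi\|_q&\le cN\|\nabla\phi\|_q\qquad(\phi\in W^1_q).
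\end{aligned}\tag{17}
$$
The derivative bounds follow from the chain rule, since $W^1_q$ is an algebra. The bound on $\langle\sigma\rangle$ follows from $\int\sigma\det\nabla\Phi=0$. The last line follows by integrating $\partial_t(\phi\circ\Phi)=v\cdot(\nabla\phi)\circ\Phi$ in time.

**Proposition 7.** If $\varepsilon_1=\|\rho^0-\bar\rho\|_{W^1_q}+\|w(0)\|_{\mathcal X_p}$ is small enough, then the solution is global and
$$\|\rho(t)-\bar\rho\|_{W^1_q}+\|w(t)\|_{\mathcal X_p}\le c\,\varepsilon_1e^{-\omega t}.$$
The threshold and constants are uniform over $[R^{-1},R]\times\mathbb S$.

*Proof.* Put $\zeta=z-\bar z$, $U=(\sigma,v,\zeta)$ and $N(T)=\|e^{\omega t}U\|_{\mathbb F_p(T)}$. Suppose $N$ is small. We compare (16) and the last equation of (5) with $\partial_tU=\mathcal AU$.

The coefficients differ from their barred values by at most $cN$. The errors from the change of coordinates are bounded by (17). In the two coupling terms, we use its last line with $\phi=\nabla\zeta(t)$ and with $\phi=\operatorname{div}u(t)$. The remaining terms satisfy, by (8),
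$$
\big\|(|u|+|\nabla\rho|+|\nabla\zeta|)|\nabla\zeta|\big\|_q\le c\big(\|u\|_\infty+\|\nabla\rho\|_q+\|\zeta\|_\infty\big)\|\zeta\|_{W^2_q}.\tag{18}
$$
Finally, expand $\langle\Theta(\rho,z)\rangle=\Theta(\bar\rho,\bar z)$ to second order and use $\langle\rho\rangle=\bar\rho$. This gives $|\bar K\langle\zeta\rangle|\le c\|(\sigma,\zeta)\|_\infty^2$. Altogether,
$$\|(\partial_t-\mathcal A+\mathcal P)U(t)\|_{Y_0}\le cN\|U(t)\|_{Y_1}.$$
Lemma 6 yields $N\le c\varepsilon_1+cN^2$. The function $N$ is continuous and $N(0+)=\varepsilon_1$, so $N\le2c\varepsilon_1$ on the whole interval of existence. The decay estimate follows, and the continuation principle makes the solution global. ∎

## 6. Proof of Theorem 2

Fix $p_1\in(p_0,\min(p,2))$ and put $s_1=2-2/p_1$. All the preceding estimates also hold with $p_1$ in place of $p$.

We first record two smoothing estimates. By (8), $\|\nabla\zeta\|_q\le c\|\zeta\|_\infty^{1/2}\|\zeta\|_{W^2_q}^{1/2}$. Since $p_1<2$, Hölder's inequality gives
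$$
\|\nabla\zeta\|_{L_{p_1}(0,T;L_q)}\le cT^{\frac1{2p_1}-\frac14}\|\zeta\|_{L_\infty}^{1/2}\|t^{1/2}\zeta\|_{L_{p_1}(0,T;W^2_q)}^{1/2}.\tag{19}
$$
Next, suppose that a strong solution satisfies
$$
\|\partial_tw-\bar{\mathcal L}w\|_q\le c\eta\|w\|_{W^2_q}+c(\|\nabla w\|_q+\|\nabla\rho\|_q)\tag{20}
$$
with $\eta$ small. Let $t_0=\max(t-1,0)$, and apply Lemma 5 to $(\cdot-t_0)w$ on $[t_0,t]$. Interpolating $\|\nabla w\|_q$ and absorbing, we obtain
$$
\min(t,1)\|w(t)\|_{\mathcal X_p}\le c\|(\cdot-t_0)w\|_{\mathbb E_p(t_0,t)}\le c\sup_{[t_0,t]}\big(\|w\|_q+\|\nabla\rho\|_q\big).\tag{21}
$$

### Part (a)

We show that the solution enters the regime of Proposition 7 at a fixed time $T_0$. The scale-by-scale estimate below is in the spirit of the rough-data theories [11, 17].

Put $\zeta=z-\bar z$ and
$$H(T)=\sup_{t\le T}\|\zeta\|_\infty,\qquad N(T)=\|(u,0)\|_{\mathbb E_{p_1}(T)}+\sup_{t\le T}\|\rho-\bar\rho\|_{W^1_q}.$$
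Assume that the solution exists on $[0,T]$, that $T\le T_0$, and that $H+N\le\eta$. The small constants $\eta$ and $T_0$ will not depend on the data. By (5), $|A-\bar A|\le c\eta$ and
$$
|\partial_t\zeta-A\Delta\zeta|\le c(|u|+|\nabla\rho|+|\nabla\zeta|)|\nabla\zeta|+c|\nabla u|.\tag{22}
$$
Using (18) and the momentum equation, we obtain
$$
\begin{aligned}
\|\partial_t\zeta-\bar A\Delta\zeta\|_q&\le c\eta\|\zeta\|_{W^2_q}+c\|\nabla u\|_q,\\
\|\partial_tu-\bar\rho^{-1}Lu\|_q&\le c\eta\|u\|_{W^2_q}+c\|\nabla\rho\|_q+c\|\nabla\zeta\|_q .
\end{aligned}\tag{23}
$$

**Step 1: local $L_2$ bounds.** Let $0<\ell^2\le T$, $x_0\in\overline\Omega$ and $\psi=e^{-|x-x_0|/\ell}$. By (6), $\xi\cdot\bar SA\xi\ge|\xi|^2/2$ for small $\eta$. Testing the equation for $\zeta$ with $\psi^2\bar S\zeta$ and using (22) gives
$$
\frac d{dt}\int\psi^2\zeta\cdot\bar S\zeta+\int\psi^2|\nabla\zeta|^2\le c\int\psi^2|\zeta|\Big[(\ell^{-1}+|\nabla\rho|+|\nabla\zeta|)|\nabla\zeta|+|\nabla u|\Big].
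$$
The term $|\zeta||\nabla\zeta|^2$ is absorbed because $|\zeta|\le\eta$. By (9),
$$\int\psi^2|\nabla\rho|^2|\zeta|^2\le c\eta^2\big(\|\psi\nabla\zeta\|_2^2+\ell^{-2}\|\psi\zeta\|_2^2\big).$$
Hence $\mathcal E=\ell^{-d}\int\psi^2\zeta\cdot\bar S\zeta$ satisfies
$$\mathcal E'\le c\ell^{-2}\mathcal E+c\|\nabla u\|_\infty\mathcal E^{1/2}.$$
It follows that $\mathcal E^{1/2}\le c(\varepsilon_0+N)$ on $[0,\ell^2]$.

Take the partition (14) at scale $\ell$ and put $\zeta_j=\chi_j\zeta$. Interpolation between $L_2$ and $L_\infty$ gives
$$
\Lambda:=\max_j\sup_{t\le\ell^2}\ell^{-\theta}\|\zeta_j(t)\|_q\le cH^{1-2/q}(\varepsilon_0+N)^{2/q}.\tag{24}
$$

**Step 2: the $L_\infty$ bound.** Write $i\sim j$ if the supports of $\chi_i$ and $\chi_j$ meet. Near $\operatorname{supp}\chi_j$ we have $\zeta=\sum_{i\sim j}\zeta_i$. Use (22) and (14), and apply (18) to each $\zeta_i$. This gives
$$
\|\partial_t\zeta_j-\bar A\Delta\zeta_j\|_q\le c\sum_{i\sim j}\big(\eta\|\zeta_i\|_{W^2_q}+\ell^{-1}\|\nabla\zeta_i\|_q+\ell^{-2}\|\zeta_i\|_q\big)+c\|\nabla u\|_q .
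$$
For every $\delta>0$, we also have $\ell^{-1}\|\nabla\zeta_i\|_q\le\delta\|\zeta_i\|_{W^2_q}+c_\delta\ell^{-2}\|\zeta_i\|_q$.

Apply Lemma 5, with exponent $p_1$, to $t\ell^{-2}\zeta_j$ on $(0,\ell^2)$. Take the maximum over $j$ and absorb the $W^2_q$ terms. Evaluating at $t=\ell^2$ yields
$$\max_j\|\zeta_j(\ell^2)\|_{B^{s_1}_{q,p_1}}\le c\ell^{\theta-s_1}\Lambda+cN,$$
with $c$ independent of $\ell$. By (7) and Young's inequality,
$$\|\phi\|_\infty\le c\ell^{s_1-\theta}\|\phi\|_{B^{s_1}_{q,p_1}}+c\ell^{-\theta}\|\phi\|_q .$$
Thus $\|\zeta(\ell^2)\|_\infty\le c(\Lambda+N)$. Insert (24), take the supremum over $\ell$, and apply Young's inequality. We obtain
$$H\le c(\varepsilon_0+N).\tag{25}$$

**Step 3: the fluid variables.** Apply Lemma 5 to $t^{1/2}\zeta$, using the first line of (23). Since $t^{-1/2}\in L_{p_1}(0,1)$,
$$\|(0,t^{1/2}\zeta)\|_{\mathbb E_{p_1}(T)}\le c(H+N).$$
By (19), $\|\nabla\zeta\|_{L_{p_1}(L_q)}\le cT^{1/(2p_1)-1/4}(H+N)$.

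Estimate $u$ by Lemma 5 and the second line of (23). Estimate $\rho-\bar\rho$ by (13) and Poincaré's inequality, with $V\le T^{1-1/p_1}N$. For some $\alpha>0$, this gives
$$N\le c\varepsilon_0+cT^\alpha(H+N).$$
Together with (25), we get $H+N\le c\varepsilon_0$ once $T_0$ is small.

**Conclusion.** The function $H+N$ is continuous in $T$ and starts below $c\varepsilon_0$. So for small $\varepsilon$, the bound $H+N\le c\varepsilon_0$ holds as long as the solution exists within $[0,T_0]$. By (23), condition (20) holds, and (21) gives $t\|w(t)\|_{\mathcal X_p}\le c\varepsilon_0$.

The continuation principle now shows that the solution reaches $T_0$, and (4) holds on $[0,T_0]$. Proposition 7, applied from time $T_0$, completes the proof of (a). ∎

### Part (b)

For the reference model $m_k=m$, $C=C^\circ$, we have $\Theta=\rho z$, $P=\rho/m$ and $B=\kappa(\rho)I$. The map $\Theta$ depends smoothly on the masses. Therefore, on $[1/(2R),2R]\times\mathbb S$, the actual coefficients satisfy
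$$
|A-\rho^{-1}\kappa(\rho)I|+|b|+|B_z|+|P_z|+|P_\rho-1/m|\le c\varepsilon,\qquad |K^{-1}|+|B_\rho|\le c.\tag{26}
$$
Let $\mathcal A^\circ$ be the operator $\mathcal A$ of the reference model. It does not couple $(\sigma,v)$ to $\zeta$, and it acts on $\zeta$ as $a\Delta$, where $a=\kappa(\bar\rho)/\bar\rho$. We use Lemma 6 for $\mathcal A^\circ$, with exponent $p_1$.

Now put
$$\zeta=z-\langle z\rangle,\qquad U=(\sigma,v,0),\qquad N(T)=\|e^{\omega t}U\|_{\mathbb F_{p_1}(T)}.$$
Assume $N+\varepsilon\le\eta$ with $\eta$ small. By Theorem 1, $z$ takes values in $\mathbb S$, so $|\zeta|\le2$ whatever the data. Hence (8) bounds the term containing $B_z$ by $c\varepsilon\|\zeta\|_{W^2_q}$. From (5), (16), (17) and (26) we obtain
$$
\begin{aligned}
\|\partial_t\zeta-a\Delta\zeta\|_q&\le c\eta\|\zeta\|_{W^2_q}+c\varepsilon\|U\|_{Y_1},\\
\|(\partial_t-\mathcal A^\circ+\mathcal P)U\|_{Y_0}&\le c\eta\|U\|_{Y_1}+c\varepsilon\|\nabla\zeta\|_q .
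\end{aligned}\tag{27}
$$
For the first line, we subtracted from the equation for $z$ its spatial mean.

Let $\tau(t)=\min(t,1)^{1/2}$. The function $\tau\zeta$ has zero mean and zero initial value, and $\|e^{\omega t}\tau'\zeta\|_{L_{p_1}(L_q)}\le c$. Apply Lemma 6 to $(0,0,\tau\zeta)$ and absorb the $\eta$ term. This gives
$$\|e^{\omega t}(0,\tau\zeta)\|_{\mathbb E_{p_1}(T)}\le c,$$
with $c$ independent of $z^0$ and $T$. Using (19) for $t\le1$, we deduce
$$\|e^{\omega t}\nabla\zeta\|_{L_{p_1}(0,T;L_q)}\le c.$$
Lemma 6 and the second line of (27) now give $N\le c\varepsilon+c\eta N$, and so $N\le c\varepsilon$. By continuity in $T$, for small $\varepsilon$ this holds on the whole interval of existence. In particular,
$$\|\rho-\bar\rho\|_{W^1_q}+\|u\|_\infty+\|\zeta\|_\infty\le ce^{-\omega t}.$$

Conservation of $\langle r\rangle$ gives $|\Theta(\bar\rho,\langle z\rangle)-\Theta(\bar\rho,\bar z)|\le ce^{-\omega t}$. Hence $\|w\|_\infty\le ce^{-\omega t}$.

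Finally, (26) gives (20) with the operator $\bar{\mathcal L}$ of the reference model. So (21) yields $\min(t,1)\|w(t)\|_{\mathcal X_p}\le ce^{-\omega t}$. The continuation principle shows that the solution is global. ∎

## 7. Proof of Corollary 3

Let $z_j^0=e^{\Delta_N/j}z^0$, where $\Delta_N$ is the Neumann Laplacian. These functions take values in $\mathbb S$ and converge to $z^0$ in $L_q$. They satisfy $\|z^0_j-\bar z\|_\infty\le\|z^0-\bar z\|_\infty$. The data $(\Theta(\rho^0,z^0_j),u^0)$ are admissible, and their equilibrium compositions tend to $\bar z$. So Theorem 2 applies for large $j$.

Its proof gives the following bounds, uniformly in $j$:

- $\rho_j$ in $L_\infty(W^1_q)$, and $1/\rho_j$ in $L_\infty$;
- $(u_j,0)$ in $\mathbb E_{p_1}(T)$, and $\nabla z_j$ in $L_{p_1}(0,T;L_q)$, for every $T$;
- $w_j$ in $\mathbb E_p$ on every $[\tau,T]\subset(0,\infty)$.

By the compactness argument of §4, a subsequence converges to a solution that is strong for positive times. The decay estimate passes to the limit. The functions $\rho_j$ and $u_j$ are uniformly Hölder continuous up to $t=0$, so their initial values are attained uniformly.

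The fluxes $r_ju_j-B(\rho_j,z_j)\nabla z_j$ are bounded in $L_{p_1}(0,1;L_q)$. Thus, for every $\phi\in C^1(\overline\Omega)$ and $t\le1$,
$$\Big|\int_\Omega(r_j(t)-r_j^0)\,\phi\,dx\Big|\le c_\phi\,t^{1-1/p_1}.$$
Let $j\to\infty$ and then $t\downarrow0$. Since $r$ is bounded, $r(t)\to r^0$ weak-$*$ in $L_\infty$. ∎
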